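\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}

\title{Deconstructing Noncommutativity\\ with Any Toric Moose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that D-branes on the $\Z_N\times\Z_N$ orbifold with discrete torsion of any toric Calabi--Yau threefold deconstruct a noncommutative two-torus. The result holds for every brane tiling, for a general class of single-trace K\"ahler potentials, and for any real noncommutativity parameter. There are no doublers, and all tree-level correlators converge with error $O(1/N)$. The limit differs from maximally supersymmetric Yang--Mills theory by a single real number. It has sixteen supercharges exactly when the metric on the moduli space obeys the Calabi--Yau Monge--Amp\`ere equation at the chosen vacuum. For D0- and D1-brane probes we also obtain the continuum limit of the one-loop force between branes, whose $v^2$ term cancels under the same condition. The conifold is solved explicitly.
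\end{abstract}

\section{Introduction}

A quiver gauge theory, or moose, can grow extra dimensions on its Higgs branch \cite{ACG,ACKKM}. Adams and Fabinger \cite{AF} argued that discrete torsion on $\C^3/\Z_N\times\Z_N$ makes two such dimensions noncommutative, and suggested that orbifolds of the conifold might behave similarly. Their example is now well understood. Dorey found its exact classical spectrum and its six-dimensional effective action \cite{Dorey1}, and studied its strong coupling limit \cite{Dorey2}. Building on \cite{KKU}, Nishimura, Rey and Sugino \cite{NRS} and \"Unsal \cite{Unsal} developed supersymmetric noncommutative lattices of the same kind.

All of these constructions start from flat space, where a parent theory supplies the extra supersymmetry. For the conifold \cite{DHOT} and for general toric singularities \cite{Butti}, the relevant vacua are known, and their moduli spaces have been matched to fivebranes wrapping a torus. To our knowledge the massive towers and their interactions have not been derived. A general toric moose has four supercharges, a superpotential of high degree, and a K\"ahler potential that symmetry does not fix. Does it still produce a single smooth torus? How many couplings must be tuned to reach super Yang--Mills (SYM) theory?

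In this note we answer both questions for D$p$-brane probes with $p\le3$.
\begin{enumerate}
\item[A.] For every tiling, massless states occur at only one point of the Brillouin zone. They form one vector multiplet and three chiral multiplets.
\item[B.] The interacting theory, fermions included, has a tree-level continuum limit on the noncommutative torus $T^2_\Theta$ for any real $\Theta$. This limit is maximal SYM in $p+3$ dimensions if and only if
\begin{equation}\label{rho}
\rho\equiv\frac{\gamma|w|^2}{\det G}=1 .
\end{equation}
Here $\gamma$ is the gauge kinetic coefficient of the unbroken group, $w$ is the common value of the superpotential monomials, and $G$ is the metric on the moduli space in logarithmic coordinates.
\item[C.] For $p=0,1$ the one-loop force between moving branes has a continuum limit. Its $v^2$ term vanishes if and only if $\rho=1$, and the force is then that of maximal SYM.
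\end{enumerate}

There is a geometric reason to expect this. A toric threefold has a $T^2$ of isometries that preserves its holomorphic volume form. If we enlarge the threefold by a factor $N$ and divide by $\Z_N\times\Z_N\subset T^2$, the neighbourhood of a generic orbit approaches $\R^4\times T^2$. T-duality then turns the probe into a wrapped D$(p+2)$-brane. This argument presupposes a string background, however, and the metric on the moduli space of a moose is usually not Ricci-flat \cite{DG}. Equation (\ref{rho}) turns out to be the Calabi--Yau equation at one point. It is a close relative of the observation of Douglas, Kato and Ooguri \cite{DKO} that degeneracy of stretched strings requires Ricci-flatness.

Section 2 reviews toric moose and fixes the scalings. Section 3 derives A and B, works out the conifold, and then derives C. Section 4 lists what remains open.

\section{A brief review of toric moose}

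A brane tiling \cite{HK,FHKVW} is specified by a quiver $Q$ drawn on $\R^2/\Z^2$. It has nodes $j\in Q_0$, arrows $e\in Q_1$ running from $s(e)$ to $t(e)$, and faces $f\in Q_2$. Each face is a disc bounded by an oriented cycle, either counterclockwise ($\sigma_f=1$) or clockwise ($\sigma_f=-1$). Each arrow borders one face of each kind, and
\begin{equation}\label{euler}
|Q_0|-|Q_1|+|Q_2|=0 .
\end{equation}
We assume $\sum_f\sigma_f=0$. This holds whenever $Q$ has a perfect matching, that is, a set of arrows meeting each face once. Every toric Calabi--Yau threefold singularity arises from such a tiling \cite{Gulotta}. We need no further consistency condition.

Lift the nodes to a unit cell of $\R^2$, and let $\nu_e\in\Z^2$ be the cell in which $e$ ends. Define
\begin{equation}
(\delta_0u)_e=u_{s(e)}-u_{t(e)},\qquad (\delta_1\eta)_f=\sum_{e\in f}\eta_e,\qquad
\cZ=\{\eta\in\R^{Q_1}:\ \delta_1\eta\ \text{is constant}\}.
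\end{equation}
The image of $\delta_1$ is cut out by the single relation $\sum_f\sigma_f(\delta_1\eta)_f=0$, so it contains the constants. Hence $\dim\cZ=|Q_0|+2$. The rotations $X_e\to e^{i\eta_e}X_e$ with $\eta\in\cZ$ consist of the abelian gauge transformations and the toric $U(1)^3$.

\subsection{Discrete torsion and scalings}

We use four-dimensional $\mathcal N=1$ superspace, dimensionally reduced when $p<3$. Choose a vacuum of the abelian theory in which all arrows are nonzero, and rescale the fields so that they all equal $1$ there. The F-terms then say that every face enters the superpotential with the same coefficient $w\ne0$, up to the sign $\sigma_f$. Vacua with vanishing arrows are treated in Section \ref{sec:divisor}.

Write $e^{V_j}=E_j^\dagger E_j$ and $\cX_e=E_{s(e)}X_eE_{t(e)}^{-1}$. We allow as K\"ahler potential any real finite sum $\sum_r\kappa_r\operatorname{Tr}\cX_r$, where the $\cX_r$ are closed words in the $\cX_e$ and $\cX_e^\dagger$ that are neutral under $U(1)^3$. If the word $r$ contains $\cX_e$ and $\cX_e^\dagger$ with multiplicities $n_{re}$ and $\bar n_{re}$, neutrality means
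\begin{equation}\label{neutral}
n_r\cdot\eta=\bar n_r\cdot\eta=h_r\cdot\eta\quad\text{for }\eta\in\cZ,\qquad h_r\equiv\tfrac12(n_r+\bar n_r).
\end{equation}
The canonical choice is $\sum_ec_e\operatorname{Tr}\cX_e\cX_e^\dagger$ with $c_e>0$.

Let $\Z_N\times\Z_N$ act on $X_e$ with charge $\nu_e$, and turn on discrete torsion $\epsilon=e^{2\pi im/N}$ with $\gcd(m,N)=1$. Take $N\times N$ clock and shift matrices with $U_1U_2=\epsilon U_2U_1$, and put $U_\nu=U_1^{\nu^1}U_2^{\nu^2}$. For $k$ branes the orbifold projection \cite{Douglas,DF,DHOT} keeps fields of the form $X_e\otimes\bar U_{\nu_e}$, with $X_e$ of size $kN$. The quiver is unchanged. Each word acquires a phase $\epsilon_f$ or $\epsilon_r$ that makes it equal to the identity at
\begin{equation}\label{vac}
X_e=\mathbf 1_k\otimes U_{\nu_e}.
\end{equation}
This is the $\beta$-deformation \cite{LM} at a root of unity, on the branch studied in \cite{Butti}.

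Set $a=1/N$ and $\tr=N^{-1}\operatorname{Tr}$, and let $X_f$ be the product of the arrows around $f$. The Lagrangian is
\begin{align}\label{L}
\mathcal L={}&\int d^4\theta\;\frac1{a^2}\tr\Big(\sum_r\kappa_r\epsilon_r\cX_r-\sum_j\zeta_jV_j\Big)\nonumber\\
&+\Big[\int d^2\theta\;\tr\Big(\sum_j\frac{\gamma_j}8\cW_j^2+\frac w{a^3}\sum_f\sigma_f\epsilon_fX_f\Big)+\text{h.c.}\Big].
\end{align}
The gauge fields have kinetic terms $-\frac12\gamma_j\tr F_j^2$ with $\gamma_j>0$, and we put $\gamma=\sum_j\gamma_j$. The D-terms relate the Fayet--Iliopoulos parameters to the vacuum by
\begin{equation}\label{FI}
\sum_j\zeta_ju_j=\sum_r\kappa_r\,h_r\cdot\delta_0u\quad\text{for all }u .
\end{equation}
In particular $\sum_j\zeta_j=0$. The continuum limit is $N\to\infty$ with $\gamma_j$, $\kappa_r$ and $w$ fixed.

\subsection{The fuzzy torus}

Let $\ell m\equiv1$ mod $N$, and define $T_1=U_2^{\ell}$, $T_2=U_1^{-\ell}$ and $T_q=T_1^{q_1}T_2^{q_2}$. Then
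\begin{equation}\label{modes}
U_\nu T_qU_\nu^{-1}=e^{i\xi\cdot\nu}T_q,\quad \xi=\frac{2\pi q}N,\qquad
T_1T_2=e^{2\pi i\Theta_N}T_2T_1,\quad\Theta_N=\frac\ell N .
\end{equation}
The $T_q$ are the Fourier modes of a fuzzy torus \cite{AMNS}, and $U_\nu$ translates by $\nu$ lattice sites. The noncommutativity is governed by the inverse of $m$ modulo $N$, in line with the $SL(2,\Z)$ relation of \cite{Unsal}. For any real $\Theta$ we can take $N$ prime and choose $\ell$ so that $|\Theta_N-\Theta|\le1/N$. We do so from now on.

Put $X_e=e^{\phi_e}U_{\nu_e}$. The $\phi^\dagger\phi$ term of the K\"ahler potential defines a Hermitian matrix $C(\xi)$ on $\C^{Q_1}$. It is a trigonometric polynomial in $\xi$ and does not depend on $N$. We assume that there are no ghosts, meaning $C(\xi)>0$ for all $\xi$. In the canonical case $C=\operatorname{diag}(c_e)$.

\section{From tilings to noncommutative Yang--Mills}

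We first locate the light states. We then expand the full action and identify its limit.

\subsection{Why there are no doublers}

\noindent{\bf Result A.} {\it For each $q\neq0$ mod $N$ there are $|Q_0|$ vector multiplets and $|Q_2|$ uneaten chiral multiplets in the adjoint of $U(k)$, all massive. At $q=0$ exactly one vector multiplet and three chiral multiplets are massless. For the canonical K\"ahler potential the masses at $q\ne0$ are}
\begin{equation}\label{spectrum}
M^2\in\frac1{a^2}\operatorname{spec}\big(\hat\gamma^{-1}\delta_0^\dagger C\delta_0\big),\qquad
m_{\rm ch}\in\frac{|w|}a\,\big|\operatorname{spec}\big(\hat\sigma\,\delta_1C^{-1}\delta_1^\dagger\big)\big| ,
\end{equation}
{\it where $\hat\gamma=\operatorname{diag}(\gamma_j)$, $\hat\sigma=\operatorname{diag}(\sigma_f)$, and $\delta_0,\delta_1$ are twisted as in (\ref{twisted}).}
\medskip

Thus the vector masses come from a Laplacian on the quiver. The chiral masses come from a Laplacian on the dual bipartite graph, multiplied by the colour of the vertex.

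To derive this, move all the $U_\nu$ to the right in each word. On the mode $T_q$, and for a face $f=e_1e_2\cdots$, define
\begin{equation}\label{twisted}
(\delta_0(\xi)u)_e=u_{s(e)}-e^{i\xi\cdot\nu_e}u_{t(e)},\qquad
(\delta_1(\xi)\phi)_f=\sum_le^{i\xi\cdot(\nu_{e_1}+\dots+\nu_{e_{l-1}})}\phi_{e_l}.
\end{equation}
These are the coboundary maps of the periodic planar quiver acting on Bloch waves, so $\delta_1\delta_0=0$. (The relation between invertible arrows and flat connections is familiar in mathematics; see \cite{Davison}.) A gauge transformation shifts $\phi$ by $\delta_0u$, so the vector mass matrix is $a^{-2}\hat\gamma^{-1}\delta_0^\dagger C\delta_0$.

Commutators are traceless, and therefore
\begin{equation}
\tr\epsilon_fX_f=\tr\Big(1+(\delta_1\phi)_f+\tfrac12(\delta_1\phi)_f^2\Big)+O(\phi^3).
\end{equation}
The first two terms cancel in the signed sum over faces. The Hessian of the superpotential pairs $q$ with $-q$ and equals $wa^{-3}H$, where
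\begin{equation}
H(\xi)=\delta_1^\dagger\hat\sigma\delta_1 .
\end{equation}
The chiral masses are $|w|/a$ times the singular values of $H$, measured with $C(\xi)$ and $C(-\xi)$. In the canonical case these are the absolute eigenvalues of $C^{-1/2}HC^{-1/2}$. Its nonzero eigenvalues agree with those of $\hat\sigma\delta_1C^{-1}\delta_1^\dagger$, which gives (\ref{spectrum}).

Now let $\xi\notin2\pi\Z^2$. A Bloch wave killed by $\delta_0$ is constant on the connected planar quiver, so it vanishes. If $\delta_1^\dagger\eta=0$, then $\sigma_f\eta_f$ is constant on the connected dual graph, so $\eta$ vanishes too. Thus $\delta_0$ is injective and $\delta_1$ is surjective. By (\ref{euler}),
\begin{equation}
\ker H=\ker\delta_1=\im\delta_0 .
\end{equation}
Every vector is massive, and the only chiral multiplets without a superpotential mass are the eaten ones.

At $\xi=0$ the kernel of $\delta_0$ consists of the constants, and the kernel of $\delta_1^\dagger$ is spanned by $\sigma$. Hence $\ker H=\cZ\otimes\C$. Of these $|Q_0|+2$ chiral multiplets, $|Q_0|-1$ are eaten and three remain. This proves Result A.

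\subsection{The three light directions}

By (\ref{neutral}), the restriction of $C(0)$ to $\cZ$ is the real positive form
\begin{equation}\label{form}
\langle\eta,\eta'\rangle=\sum_r\kappa_r(h_r\cdot\eta)(h_r\cdot\eta').
\end{equation}
We choose a basis $\omega^1,\omega^2,\omega^3$ of the orthogonal complement of $\im\delta_0$ in $\cZ$. The first two vectors are the projections of $\nu^1$ and $\nu^2$, so that
\begin{equation}\label{harmonic}
\omega_e^i=\nu_e^i+y^i_{t(e)}-y^i_{s(e)},\qquad i=1,2,
\end{equation}
for some $y_j\in\R^2$. If node $j$ is placed at $y_j$, then $\omega_e=(\omega^1_e,\omega^2_e)$ is the displacement along $e$. For canonical kinetic terms this is the harmonic realization of a periodic graph \cite{KS}. The third vector is fixed by requiring $\delta_1\omega^3=1$ and orthogonality to $\omega^1,\omega^2$. We define
\begin{equation}
G^{IJ}=\langle\omega^I,\omega^J\rangle,\qquad I,J=1,2,3 .
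\end{equation}
This is the K\"ahler quotient metric on the moduli space of the abelian theory, in the coordinates $X_e=\exp(\omega_e^Iz_I)$.

\subsection{The continuum limit}\label{sec:limit}

On $T^2_\Theta$ let $\partial_iT_q=2\pi iq_iT_q$, with $\partial_i^\dagger=-\partial_i$, and let $\tr$ be the $U(k)$ trace of the zero mode. For a vector superfield $V$ and chiral superfields $Z_I$ put
\begin{equation}
D_i=\partial_i+Z_i,\qquad D_3=Z_3,\qquad \Sigma_I=e^{V/2}D_Ie^{-V/2}+\text{h.c.}
\end{equation}
The derivative operators cancel in $\Sigma_I$.

\medskip
\noindent{\bf Result B.} {\it Fix the mode numbers and generic Euclidean spacetime momenta. In the variables introduced below, every tree-level correlator of the light fields of (\ref{L}) equals, up to $O(1/N)$, the corresponding correlator on $T^2_\Theta$ of}
\begin{equation}\label{L0}
\mathcal L_0=\frac12\int d^4\theta\;G^{IJ}\tr\Sigma_I\Sigma_J+\Big[\int d^2\theta\;\tr\Big(\frac\gamma8\cW^2+w\,D_3[D_1,D_2]\Big)+\text{h.c.}\Big].
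\end{equation}
{\it This is maximal SYM if and only if $\rho=1$.}
\medskip

We derive (\ref{L0}) here, and the last statement in Section \ref{sec:sixteen}.

\paragraph{Passing to the smooth torus.}
In a tree diagram each line carries a partial sum of the external mode numbers. For large $N$, conservation modulo $N$ is therefore conservation in $\Z^2$. The diagram may then be evaluated on the smooth torus $T^2_{\Theta_N}$, with $U_\nu$ replaced by the commuting translations $e^{a\nu\cdot\partial}$ and the phases $\epsilon_f,\epsilon_r$ dropped.

On the smooth torus we may also translate by fractions of a lattice spacing. Translating $V_j$, and the arrows leaving $j$, by $ay_j$ replaces $\nu_e$ by $\omega_e$ throughout the action.

\paragraph{Variables.}
Pick a base node $j_0$ and write
\begin{equation}\label{vars}
X_e=e^{a\cA_e},\qquad\cA_e=\omega_e\cdot\partial+\varphi_e,\qquad E_j=e^{au_j/2}e^{V/2},\qquad u_{j_0}=0,
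\end{equation}
with $\varphi_e$ chiral and $u_j$ real. On any fixed set of modes this change of variables is invertible for large $N$, order by order in the fields.

Complexified gauge transformations $e^{a\lambda_j}$ with $\lambda_{j_0}=0$ shift $\varphi$ by $\delta_0\lambda+O(a)$. We use them to remove the component of $\varphi$ along $\im\delta_0$. What is left can be written as
\begin{equation}\label{split}
\cA_e=\omega^I_eD_I+a^{1/2}(L\chi)_e,\qquad\sum_{\sigma_f=1}\chi_f=\sum_{\sigma_f=-1}\chi_f=0 .
\end{equation}
Here $L$ is a fixed right inverse of $\delta_1$ on the indicated space of $\chi$. The number of fields is correct, since $(|Q_0|-1)+3+(|Q_2|-2)=|Q_1|$. The residual gauge group acts on $V$ in the usual way and on $D_I$ by conjugation, independently of $N$.

\paragraph{A trace identity.}
Let $\mathcal B_1,\dots,\mathcal B_n$ each be a constant-coefficient derivative plus a function, and suppose that the derivatives sum to zero. Any commutator of such operators is a function with zero trace. The Baker--Campbell--Hausdorff formula gives
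\[
\log\prod_le^{a\mathcal B_l}=aS+a^2B+O(a^3),\qquad S=\sum_l\mathcal B_l,\qquad B=\frac12\sum_{l<l'}[\mathcal B_l,\mathcal B_{l'}],
\]
and the trace of this logarithm is exactly $a\tr S$. Therefore
\begin{equation}\label{BCH}
\tr\prod_le^{a\mathcal B_l}=k+a\tr S+\frac{a^2}2\tr S^2+a^3\tr\Big(SB+\frac16S^3\Big)+O(a^4).
\end{equation}

\paragraph{The K\"ahler potential.}
With $\hat\cA_e=e^{V/2}\cA_ee^{-V/2}$ we have $\cX_e=e^{au_{s(e)}/2}e^{a\hat\cA_e}e^{-au_{t(e)}/2}$. For the word $r$, the identity (\ref{BCH}) applies with
\begin{equation}
S_r=n_r\cdot\hat\cA+\bar n_r\cdot\hat\cA^\dagger+h_r\cdot\delta_0u
=h_r\cdot(\omega^I\Sigma_I+\delta_0u)+O(a^{1/2}),
\end{equation}
where the second form uses (\ref{neutral}). Since $\tr e^{V/2}\partial_i(e^{-V/2})=-\frac12\tr\partial_iV=0$, we have exactly
\[
\tr S_r=\tr\big(n_r\cdot\varphi+\bar n_r\cdot\varphi^\dagger+h_r\cdot\delta_0u\big).
\]
The first two terms vanish under $\int d^4\theta$. The third cancels the Fayet--Iliopoulos term, by (\ref{FI}) and $\tr V_j=\tr V+a\tr u_j$. No negative power of $a$ survives. Using (\ref{form}) and $\omega^I\perp\im\delta_0$, the D-term becomes
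\begin{equation}\label{Klimit}
\tfrac12G^{IJ}\tr\Sigma_I\Sigma_J+\tfrac12\tr\langle\delta_0u,\delta_0u\rangle+O(a^{1/2}).
\end{equation}
Also $V_j=V+O(a)$, so the gauge kinetic terms add up to $\frac\gamma8\tr\cW^2+O(a)$.

\paragraph{The superpotential.}
For the face $f$ we have $S_f=Z_3+a^{1/2}\chi_f$. Using $\sum_f\sigma_f=0$ and (\ref{split}),
\[
\sum_f\sigma_fS_f=0,\qquad\sum_f\sigma_f\tr S_f^2=a\sum_f\sigma_f\tr\chi_f^2,\qquad\sum_f\sigma_f\tr S_f^3=O(a).
\]
The remaining term is $\tr S_fB_f$. Because $\tr Z_3[D_i,Z_3]=0$,
\begin{equation}
\tr S_fB_f=A_f\tr Z_3[D_1,D_2]+O(a^{1/2}),\qquad A_f=\frac12\sum_{l<l'}\omega_{e_l}\wedge\omega_{e_{l'}} .
\end{equation}
The number $A_f$ is the signed area of the polygon with sides $\omega_{e_l}$. The chain $\sum_f\sigma_ff$ is the fundamental cycle of the torus. Moving the nodes to $y_j$ and straightening the arrows is a homotopy, so
\begin{equation}\label{area}
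\sum_f\sigma_fA_f=1
\end{equation}
for every tiling. The superpotential is thus
\begin{equation}\label{Wlimit}
w\tr D_3[D_1,D_2]+\frac w2\sum_f\sigma_f\tr\chi_f^2+O(a^{1/2}).
\end{equation}

\paragraph{Correlators.}
The forms in $u$ and $\chi$ in (\ref{Klimit}) and (\ref{Wlimit}) are nondegenerate and contain no derivatives. At $a=0$ these superfields are therefore decoupled auxiliary fields, and the rest of the action is (\ref{L0}).

Add an $N$-independent gauge-fixing term for $V$. At generic momenta the quadratic form on the component fields is then invertible at $a=0$. All propagators and vertices are consequently analytic in $a^{1/2}$ and $\Theta_N$ near $(0,\Theta)$, and so is any finite sum of tree diagrams. The action is unchanged when $a^{1/2}$ and $\chi$ both change sign, so correlators of $V$ and $Z_I$ are even in $a^{1/2}$. The error is $O(a)+O(|\Theta_N-\Theta|)=O(1/N)$, as claimed.

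\subsection{Sixteen supercharges and the Calabi--Yau condition}\label{sec:sixteen}

Choose a real block-diagonal matrix $R$ with $R^TR=G/\gamma$, and set $\Phi_A=R_A{}^ID_I$. After a phase rotation of $Z_3$, equation (\ref{L0}) reads
\begin{align}\label{N4}
\frac{\mathcal L_0}\gamma={}&\frac12\int d^4\theta\sum_A\tr\big(e^{V/2}\Phi_Ae^{-V/2}+\text{h.c.}\big)^2\nonumber\\
&+\Big[\int d^2\theta\;\tr\Big(\frac18\cW^2+\sqrt\rho\;\Phi_3[\Phi_1,\Phi_2]\Big)+\text{h.c.}\Big].
\end{align}
The coefficient follows from $|w|/\det R=\gamma\sqrt\rho$.

Let $\phi_A$ be $\Phi_A$ without its derivative part. In Wess--Zumino gauge, conjugating by $e^{-V/2}$ turns the expression being squared into $\Phi+\Phi^\dagger+[\Phi^\dagger,V]+\frac12[[\Phi^\dagger,V],V]$. Up to chiral and antichiral terms, each summand in the first line of (\ref{N4}) is then
\begin{equation}
\tr\Big(\phi^\dagger\phi+V[\Phi,\Phi^\dagger]-\tfrac12[\Phi,V][\Phi^\dagger,V]\Big).
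\end{equation}
This is the usual expansion of $\tr\Phi^\dagger e^V\Phi e^{-V}$.

At $\rho=1$ we therefore have the $\mathcal N=4$ Lagrangian with two of its six scalars replaced by covariant derivatives, namely the anti-Hermitian parts of $\Phi_1$ and $\Phi_2$. That Lagrangian is ten-dimensional SYM with the six internal covariant derivatives replaced by scalars. Restoring two of them gives maximal SYM on $\R^{1,p}\times T^2_\Theta$, as in \cite{Taylor}. For superspace actions of this type see \cite{MSS,AGW}.

In coordinates of period one, and with kinetic term $-\frac1{4g^2}F^2$, the inverse metric and the coupling are
\begin{equation}\label{dictionary}
g^{ij}=\frac{G^{ij}}\gamma,\qquad\frac1{2g_{p+3}^2}=\sqrt{G^{11}G^{22}-(G^{12})^2}.
\end{equation}
The emergent torus is dual to the $T^2$ orbit in the moduli space, as T-duality predicts.

For general $\rho$, the quadratic terms of (\ref{N4}) give at each $q\ne0$ one massive vector multiplet and two chiral multiplets, with
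\begin{equation}\label{contmass}
M_q^2=4\pi^2g^{ij}q_iq_j,\qquad m_{\rm ch}^2=\rho M_q^2 .
\end{equation}
If $\rho\neq1$, states of equal momentum are not degenerate, so the theory is not maximal SYM on any flat torus. This completes Result B.

As the vacuum moves, $w$ is replaced by $we^{z_3}$. The holomorphic volume form of the toric threefold is $\Omega=we^{z_3}dz_1dz_2dz_3$ (see e.g.\ \cite{Butti}). The condition $\rho=1$ becomes
\begin{equation}
\det G(z)=\gamma\,|we^{z_3}|^2 ,
\end{equation}
which is the Monge--Amp\`ere equation for $\Omega$. At a given vacuum it can always be met by adjusting $|w|$. It holds on an open set of vacua exactly when the metric there is Calabi--Yau, with this normalization of $\Omega$.

\subsection{Scalings of the masses}\label{sec:masses}

For loops we need control over the whole Brillouin zone, $|q_i|\le N/2$. We claim that there are constants $b_0,c_0>0$, independent of $N$, with the following property. For $|q|\le b_0N$, one vector multiplet and two chiral multiplets have
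\begin{equation}\label{uniform}
M^2=M_q^2\big(1+O(|q|/N)\big),\qquad m_{\rm ch}^2=\rho M_q^2\big(1+O(|q|/N)\big),
\end{equation}
and every other multiplet has mass at least $c_0N$. At $q=0$ we count one massless chiral multiplet as part of the vector multiplet.

Indeed, $a$ times the masses are the singular values of $N$-independent matrices that are smooth in $\xi$. By Result A, the vector masses and the $|Q_2|$ uneaten chiral masses are nonzero for $\xi\ne0$. Exactly one and two of them, respectively, tend to zero as $\xi\to0$. Compactness gives the lower bound on all the others.

For the light vector, translate by $y_j$ as before. Then $\delta_0(\xi)$ acting on the constant function is $-i\xi_i\omega^i+O(\xi^2)$, and the leading term is orthogonal to $\im\delta_0(0)$. The lowest eigenvalue is therefore $G^{ij}\xi_i\xi_j/\gamma+O(|\xi|^3)$.

For the light chiral multiplets, apply first-order degenerate perturbation theory on $\ker H(0)$. The first-order form vanishes on gauge directions, because $H\delta_0=0$. On the span of the $\omega^I$ it is the quadratic part of (\ref{Wlimit}), namely $w\tr Z_3(\partial_1Z_2-\partial_2Z_1)$. This gives $am_{\rm ch}=|w|\,(G^{ij}\xi_i\xi_j/\det G)^{1/2}+O(\xi^2)$ twice, and (\ref{uniform}) follows.

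\subsection{The conifold}

The conifold has two nodes, arrows $A_1,A_2,B_1,B_2$, and faces $A_1B_1A_2B_2$ and $A_1B_2A_2B_1$. Take canonical kinetic terms and windings $(0,-1)$, $(-1,0)$, $(1,1)$, $(0,0)$, in this order.

The vectors $(1,1,-1,-1)$, $\nu^1$, $\nu^2$ and $(0,0,0,1)$ form a unimodular basis of $\R^{Q_1}$. The first spans $\im\delta_0$, and the last has $\delta_1=1$. Their Gram determinant is both $\prod_ec_e$ and $(\sum_ec_e)\det G$. Hence
\begin{equation}\label{rhocon}
\rho=\gamma|w|^2\,\frac{c_1+c_2+c_3+c_4}{c_1c_2c_3c_4}.
\end{equation}
For $c_e=c$ and $\gamma_1=\gamma_2$, put $F=\cos(\xi_1/2)\cos(\xi_2/2)$. The matrices in (\ref{spectrum}) are $2\times2$, and the complete spectrum is
\begin{equation}
M_\pm^2=\frac{8c}{\gamma a^2}(1\pm F),\qquad m_{\rm ch}^2=\frac{16|w|^2}{c^2a^2}(1-F^2)\quad\text{(twice)}.
\end{equation}
As $\xi\to0$ the ratio $m_{\rm ch}^2/M_-^2$ tends to $4\gamma|w|^2/c^3$, in agreement with (\ref{rhocon}).

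At $\rho=1$ this ratio is $(1+F)/2$, so the sixteen-supercharge degeneracy appears only in the limit. This establishes the conifold deconstruction suggested in \cite{AF}. For $\C^3$ one finds instead $\rho=\gamma|w|^2/c_1c_2c_3$. The $\mathcal N=4$ parent sets this to $1$ at every vacuum, which is why no tuning was needed there.

\subsection{Vacua on a toric divisor}\label{sec:divisor}

The explicit computation in \cite{AF} sets one of the three fields to zero. The analogous vacua of a general tiling have $X_e=0$ on a perfect matching $P$ and obey (\ref{vac}) elsewhere. For canonical kinetic terms our results extend to them, with $\zeta_j$ now determined by the arrows outside $P$.

Deleting $P$ merges the faces in pairs. This leaves a cell decomposition $Q'$ of the torus whose faces are labelled by $e\in P$. The Hessian of the superpotential pairs $X_e$ with $(\delta_1'\phi)_e$, where $\delta_1'$ is the coboundary of $Q'$. The argument for Result A, applied to $Q'$, shows that the Hessian has rank $2|P|=|Q_2|$ for $\xi\ne0$ and rank $|Q_2|-2$ at $\xi=0$. The counting of multiplets is unchanged.

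Define $y_j$ and $G^{ij}$ using $Q'$. On $Q'$ put $\cA=\omega^iD_i+a^{1/2}L\chi$, with $\delta_1'L\chi=\chi$ and $\sum_{e\in P}\chi_e=0$. On $P$ put
\[
X_e=a\,(Z_3+a^{1/2}\psi_e)\,e^{a\omega_e\cdot\partial},\qquad\sum_{e\in P}\psi_e=0 .
\]
Apply the Baker--Campbell--Hausdorff formula to the two faces adjacent to $e\in P$, omitting the factor $a(Z_3+a^{1/2}\psi_e)$. The two products differ by
\[
a^{3/2}\chi_e+a^2(A_{f_+}-A_{f_-})[D_1,D_2]+O(a^{5/2}).
\]
By (\ref{area}) the superpotential tends to $w\tr\big(Z_3[D_1,D_2]+\sum_e\psi_e\chi_e\big)$. The arrows in $P$ contribute $\sum_{e\in P}c_e\tr Z_3^\dagger e^VZ_3e^{-V}$ to the D-term. We recover (\ref{L0}) with $G^{33}=\sum_{e\in P}c_e$ and $G^{i3}=0$, and the rest of the argument goes through as before.

\subsection{The force between two fuzzy tori}

Tree diagrams see only low momenta, whereas a loop also samples the lattice scale, where only four supercharges are present. We now examine an observable whose leading term is forbidden by sixteen supercharges but allowed by four.

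Take $p=0$ or $1$ and $k=2$. At every node, give two of the scalars in the reduced vector multiplet the values $\frac12(v\tau,b)\,\sigma_3\otimes\mathbf 1_N$, where $\tau$ is Euclidean time and $b^2>v>0$. This solves the equations of motion. It describes two branes with relative velocity $v$ and impact parameter $b$. Let $\Gamma_N$ be the one-loop effective action, per unit length if $p=1$. The momentum transfer is determined by $\partial\Gamma_N/\partial b^2$.

\medskip
\noindent{\bf Result C.} {\it As $N\to\infty$, up to an error $O(N^{-1}\log N)$,}
\begin{equation}\label{force}
\frac{\partial\Gamma_N}{\partial b^2}=2\int_0^\infty\frac{ds\;e^{-sb^2}}{(4\pi s)^{p/2}}\tanh\frac{sv}2\sum_{q\in\Z^2}\Big(\cosh(sv)\,e^{-sM_q^2}-e^{-s\rho M_q^2}\Big).
\end{equation}
{\it The term corresponding to a $v^2$ potential vanishes if and only if $\rho=1$. In that case (\ref{force}) is the result of maximal SYM, to all orders in $v$.}
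\medskip

The background is a constant field strength in the unbroken group, so it commutes with the mass matrices. We may therefore use the standard proper-time computation \cite{DKPS} multiplet by multiplet. In background Feynman gauge, a complex field of mass $\mu$ has heat trace $(4\pi s)^{-p/2}e^{-s(b^2+\mu^2)}/(2\sinh x)$, with $x=sv$, times a spin factor.

For a chiral multiplet the spin factors add up to $2-2\cosh x$. For a massive vector multiplet, the gauge field gives $2\cosh2x+2$, the ghosts $-2$, the two scalars $2$, and the fermions $-4\cosh x$. Dividing by $2\sinh x$ and summing over the spectrum,
\begin{equation}
\frac{\partial\Gamma_N}{\partial b^2}=\int_0^\infty\frac{ds\;e^{-sb^2}}{(4\pi s)^{p/2}}\tanh\frac{sv}2\Big(2\cosh(sv)\sum_{\rm vector}e^{-sM^2}-\sum_{\rm chiral}e^{-sm_{\rm ch}^2}\Big).
\end{equation}

Since $2\cosh x\tanh(x/2)\le xe^x$ and $b^2>v$, a multiplet of mass $\mu$ contributes $O\big((1+\mu^2)^{p/2-2}\big)$. The derivative of its contribution with respect to $\mu^2$ is $O\big((1+\mu^2)^{p/2-3}\big)$. We now use Section \ref{sec:masses}. The $O(N^2)$ heavy multiplets contribute $O(N^{p-2})$ in total, as do the terms of (\ref{force}) with $|q|>b_0N$. Replacing the light masses by (\ref{contmass}) costs at most a constant times
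\[
\sum_{0<|q|\le b_0N}|q|^{p-6}\,\frac{|q|^3}N=O(N^{-1}\log N).
\]
This proves (\ref{force}).

A $v^2$ potential integrated along the trajectory gives a term linear in $v$. In (\ref{force}) that term is
\begin{equation}
v\int_0^\infty\frac{s\,ds\;e^{-sb^2}}{(4\pi s)^{p/2}}\sum_q\big(e^{-sM_q^2}-e^{-s\rho M_q^2}\big),
\end{equation}
which has the sign of $\rho-1$. At $\rho=1$ the velocity dependence of the integrand in (\ref{force}) is $8\sinh^4(sv/2)/\sinh sv$. This is the sixteen-supercharge kernel of \cite{DKPS}, here summed over the Kaluza--Klein modes of the torus. It begins with the $v^4$ potential.

\section{Conclusion and open problems}

Every toric moose with discrete torsion deconstructs a noncommutative two-torus. The topology of the tiling excludes doublers and fixes the limiting superpotential through (\ref{area}). The gauge couplings and the K\"ahler potential enter only through $\gamma$ and $G$. One real condition, the Calabi--Yau equation at the vacuum, is necessary and sufficient for the supersymmetry to grow from four supercharges to sixteen.

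Our results concern the classical theory and one family of one-loop observables. We have not shown that the full quantum theory converges, even for $p=0$. Nonplanar diagrams at irrational $\Theta$ involve small denominators, and they need a separate analysis.

For $p=2,3$ the bound on the heavy multiplets used above no longer tends to zero, so the condition $\rho=1$ may be renormalized. For $p=3$ the limit is also strongly coupled at the lattice scale, where \cite{Dorey2} found departures from the classical picture already for $\C^3$. It would be interesting to know whether every toric moose contains the same little string sector in that regime.

Finally, toric Calabi--Yau fourfolds and fivefolds should deconstruct three and four dimensions. With fewer exact supercharges, more than one tuning may be needed.

\end{document}
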